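\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}

\def\d{\mathrm{d}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\VaR}{\mathrm{VaR}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathrm{I}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Minimal Sums and Exact Risk Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
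\maketitle

\begin{abstract}
We determine the smallest sum, in convex order, of $n$ random variables with given marginal distributions, for marginals which need not be identical and need not have monotone densities. One explicit formula gives the answer in two situations. In the first, $n$ is arbitrary, and each density stays above an explicit threshold until it begins its final decrease. In the second, the densities may vanish at the origin and the portfolio is sufficiently diversified; this covers lognormal, gamma and Pareto risks and their mixtures. We obtain the exact minimal variance and Expected Shortfall and the exact extreme values of Value-at-Risk. The proofs rest on an inequality for the level sets of the dual potentials. It also gives a short analytic proof of the joint mixability theorem for monotone densities, and shows that for such densities every local minimizer of the variance is global.

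\textbf{Key-words}: convex order; variance reduction; joint mixability; dependence uncertainty; risk aggregation.
\end{abstract}

\section{Introduction}

Let $F_1,\ldots,F_n$ be univariate distributions with finite means, and let $S=X_1+\cdots+X_n$, where $X_i\sim F_i$ and the joint distribution is left unspecified. Two extreme cases are classical:
\begin{itemize}
\item[\textbf{(a)}] if $X_1,\ldots,X_n$ are comonotonic, then $S$ is the largest possible sum in convex order;
\item[\textbf{(b)}] if $n=2$ and $X_1,X_2$ are counter-monotonic, then $S$ is the smallest possible sum in convex order.
\end{itemize}
Statement \textbf{(b)} has no general counterpart for $n\ge3$, and this leaves two questions.
\begin{itemize}
\item[\textbf{(c1)}] Is there a smallest sum in convex order, and what is its distribution? In particular, what are the minimal values of $\var(S)$ and $\E[(S-s)_+]$?
\item[\textbf{(c2)}] What are the largest and the smallest possible quantiles of $S$?
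\end{itemize}

We answer both questions exactly for large nonparametric classes of marginals on $[0,\infty)$. Let
\begin{equation}\label{psi}
\Psi(s)=\min\sum_{i=1}^n\left(d_i+\int_{d_i}^{d_i+L}(1-F_i(x))\,\d x\right),\qquad s\ge0,
\end{equation}
where the minimum is over nonnegative $d_1,\ldots,d_n,L$ with $d_1+\cdots+d_n+L=s$. It is elementary that $\E[\min\{S,s\}]\le\Psi(s)$ under every dependence structure. We show that a single dependence structure gives equality for all $s$. Theorem \ref{thA} proves this for any $n$ under an explicit condition on the densities. Theorem \ref{thB} proves it for diversified portfolios whose densities may vanish at the origin, as most parametric loss densities do.

Both questions are part of the problem of describing all possible distributions of $S$. That problem is difficult even for uniform marginals; see \cite{MWW19} and the recent paper \cite{CK26}. Question \textbf{(c2)} was settled for $n=2$ in \cite{M81,R82}. For larger $n$, the bound \eqref{psi} is an integrated form of the dual bound of Embrechts and Puccetti \cite{EP06}. It is closely related to the convex order bound of \cite{BJW14} and to the convolution bounds of \cite{BLLW}. Our contribution is its attainment.

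Attainment is usually deduced from \emph{joint mixability}, the existence of a dependence structure under which $S$ is constant. Monotone densities were treated in \cite{WW11} for identical marginals and in \cite{WW16} for different ones. These theorems led to answers to \textbf{(c1)} in \cite{WW11,BJW14,JHW16} and to \textbf{(c2)} in \cite{WPY13,PR13,JHW16,BLLW}. For identical marginals on a bounded interval, mixability is also known for concave densities \cite{PWW12} and for densities bounded below \cite{PWW13}. For different marginals and $n\ge3$, the sharpness results known to us require densities which are monotone in the relevant region, or special structure such as symmetry or mutual exclusivity. Recent applications still assume monotone tails \cite{LL26}. The proofs for monotone densities use discretization and long inductions, and Open Problem 2 of \cite{W15} asks for an analytic proof.

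A different approach was taken by Wang and Wang \cite{WW15}, whose paper is our starting point. Their extremely negatively dependent sequences exist for any common marginal with a finite mean. They give answers to \textbf{(c1)}--\textbf{(c2)} up to errors of smaller order than $n$; see \cite{EWW15} for different marginals. In risk management, where $S$ is a portfolio loss and the dependence is not known, such estimates are usually supplemented by the rearrangement algorithm \cite{EPR13}, which has no general guarantee of convergence. For the marginals considered here we replace the estimates by equalities.

We do not construct a dependence structure. We take one which minimizes a quadratic cost and study the sets on which $S$ is below a given level. The second-order optimality condition, which is familiar in multi-marginal transport \cite{P12}, leads to an inequality between the values of the densities at the endpoints of these sets. This inequality forces each set to be an interval.

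Section 2 contains the main results, examples and the consequences for monotone densities. Section 3 gives the exact bounds on risk measures, and Section 4 concludes. Throughout, $n\ge2$, random variables are defined on an atomless probability space, and ``increasing'' and ``decreasing'' are meant in the non-strict sense.

\section{Minimal Sums}

Unless stated otherwise, each $F_i$ has a Borel density $f_i$ which is positive on $I_i=(0,b_i)$ and zero elsewhere, where $0<b_i\le\infty$. Any other finite left endpoint can be moved to $0$ by a shift. We write $\mathfrak S_n$ for the set of sums $X_1+\cdots+X_n$ with $X_i\sim F_i$, and $\mu_i$ for the mean of $F_i$, which may be infinite. We put $\mu=\mu_1+\cdots+\mu_n$, $x\wedge y=\min\{x,y\}$ and $x\vee y=\max\{x,y\}$.

\subsection{Main results}

A \emph{split} of $s\ge0$ is a nonnegative vector $(d_1,\ldots,d_n,L)$ whose components add up to $s$. Given a split, let $\ell_i(x)=(x\vee d_i)\wedge(d_i+L)$. Then
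\begin{equation}\label{clamp}
(x_1+\cdots+x_n)\wedge s\le\ell_1(x_1)+\cdots+\ell_n(x_n).
\end{equation}
Indeed, if $x_i\ge d_i+L$ for some $i$, the right-hand side is at least $s$. Otherwise $\ell_i(x_i)\ge x_i$ for all $i$. Taking expectations gives $\E[S\wedge s]\le\Psi(s)$ for all $S\in\mathfrak S_n$. The function $\Psi$ is continuous, since the splits of $s$ are $s$ times a fixed compact simplex.

\begin{definition}
A sum $S^*\in\mathfrak S_n$ is a \emph{minimal sum} if $\E[S^*\wedge s]=\Psi(s)$ for all $s\ge0$.
\end{definition}

If $\mu<\infty$, then $\E[(S-s)_+]=\mu-\E[S\wedge s]$. A minimal sum is therefore the smallest element of $\mathfrak S_n$ in convex order.

We measure the irregularity of a density by its downward variation
$$V(f)=\sup\left\{\sum_{k=1}^m\big(f(x_k)-f(y_k)\big):\ 0<x_1<y_1\le x_2<\cdots\le x_m<y_m\right\}.$$
Always $\sup f\le V(f)$, with equality if $f$ is unimodal. Thus $1/V(f)$ is an effective width of the distribution; we use $1/\infty=0$.

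\begin{theorem}\label{thA}
Suppose there are numbers $w_i\ge0$ and $r_i\in[0,b_i]$ such that, with $W=w_1+\cdots+w_n$, the following hold for each $i$:
\begin{enumerate}[(i)]
\item $w_i\le1/V(f_i)$ and $w_i\le W/2$;
\item $(W-2w_i)f_i\ge1$ on $(0,r_i)$;
\item $f_i$ is decreasing on $[r_i,\infty)\setminus\{0\}$.
\end{enumerate}
Then a minimal sum exists. If $r_i=b_i$ for all $i$, it is a constant.
\end{theorem}

Condition (ii) excludes densities which rise continuously from zero. The second theorem admits them.

\begin{definition}\label{reg}
Let $\mathcal G$ be a family of densities $g$, each positive on an interval $(0,b)$ and zero elsewhere. It is \emph{regular} if the following hold.
\begin{enumerate}[(R1)]
\item The distributions are uniformly integrable, and $\sup_{g\in\mathcal G}V(g)<\infty$.
\item For all $\lambda,\delta>0$ there is $\eta>0$ such that each $g\in\mathcal G$ admits $0\le l<r\le b$ with these properties: $g\ge\eta$ on $(l,r)$, $\int_l^rg\ge1-\delta$, $e^{-\lambda x}g(x)$ is increasing on $(0,l]$, and $g$ is decreasing on $[r,\infty)$.
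\end{enumerate}
\end{definition}

\begin{theorem}\label{thB}
For every regular family $\mathcal G$ and all $\lambda,x_0>0$ there is a number $N_0$ with the following property. Suppose that
\begin{enumerate}[(i)]
\item $F_i$ is the distribution of $\sigma_iY_i$, where $Y_i$ has a density in $\mathcal G$ and $0<\sigma_i\le1$;
\item $e^{\lambda x}f_i(x)$ is increasing on $[x_0,\infty)$ for each $i$;
\item $\sigma_1+\cdots+\sigma_n\ge N_0$.
\end{enumerate}
Then a minimal sum exists. If $b_i\le x_0$ for all $i$, it is a constant.
\end{theorem}

Condition (ii) says that each right tail is either bounded or not lighter than exponential. Condition (iii) says that no risk is a large part of the portfolio. A value of $N_0$ is given in the proof.

The two proofs have a common part. Fix $t>0$ and let $c(x)=(t-x)_+^2/2$. For nonnegative $x_i$, the value $c(x_1+\cdots+x_n)$ depends on $x_i$ only through $x_i\wedge t$. Minimizing $\E[c(S)]$ over $\mathfrak S_n$ is thus a transport problem with a continuous cost on a compact box. By the duality theorem for such problems \cite{K84,GS98}, there are a minimizer $\mathbf X=(X_1,\ldots,X_n)$ and continuous functions $\phi_i$ such that
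\begin{equation}\label{dual}
\phi_1(x_1)+\cdots+\phi_n(x_n)\le c(x_1+\cdots+x_n)\quad\text{on }I_1\times\cdots\times I_n,
\end{equation}
with equality a.s.\ at $\mathbf X$. Replacing the $\phi_i$ in turn by the largest functions allowed by \eqref{dual}, we may assume that each is an infimum of functions of the form $c(x+y)+\text{constant}$ with $y\ge0$. Then $\phi_i$ and $c-\phi_i$ are decreasing, and $\phi_i(x)-x^2/2$ is concave.

Let $h_i=t+\phi_i'$, using the right derivative, and let $S$ be the sum of the minimizer. We have
\begin{equation}\label{first}
x\wedge t\le h_i(x)\le t,\qquad h_i(x)-x\text{ is decreasing},\qquad h_i(X_i)=S\wedge t\ \text{ a.s.}
\end{equation}
The last identity is the first-order condition in \eqref{dual}. It applies because $\phi_i$ is differentiable a.e.\ and $X_i$ has a density. The function $h_i$ is also differentiable a.e., and at such points $\phi_i$ has a second-order expansion. Hence the second-order condition in \eqref{dual} gives, a.s.\ on $\{S<t\}$,
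\begin{equation}\label{second}
\sum_{j=1}^nh_j'(X_j)\,\xi_j^2\le\Big(\sum_{j=1}^n\xi_j\Big)^2\qquad\text{for all }\xi\in\R^n.
\end{equation}

For a level $s\in(0,t)$, let $B_i=B_i(s)=\{x\in I_i:h_i(x)<s\}$. By \eqref{first}, $B_i\subset(0,s)$ and
$$\{S<s\}=\{X_i\in B_i\}\quad\text{a.s., for every }i.$$
Since $h_i$ has bounded variation, for a.e.\ $s$ its graph, with the jumps filled in, meets the level $s$ only finitely often. Then $B_i$ is, up to a finite set which we ignore, a finite union of open intervals with disjoint closures. We call these intervals \emph{components}. Their left endpoints are \emph{entries}, and their right endpoints other than $b_i$ are \emph{exits}.

Each entry or exit carries the index $i$ of its set, and $f$ evaluated at it means $f_i$. A \emph{completion} of an exit $u$ of $B_i$ is a choice of one entry $e_j$ of $B_j$ for each $j\ne i$ such that $u+\sum_{j\ne i}e_j=s$. The next lemma is the main step.

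\begin{lemma}[Crossing inequality]\label{cross}
The following holds for a.e.\ $s\in(0,t)$. Every exit has a completion. Assign arbitrary weights $\theta(e)\ge0$ to the entries, and let $\gamma(u)$ be the minimum of $\sum_j\theta(e_j)$ over the completions of $u$. Then
\begin{equation}\label{crossineq}
\sum_{\text{exits }u}\gamma(u)^2f(u)\le\sum_{\text{entries }e>0}\theta(e)^2f(e),
\end{equation}
where the sums run over all the sets $B_1,\ldots,B_n$. The inequality is strict unless its left-hand side is zero.
\end{lemma}

\begin{proof}
A point with $h_i(x)=s$ is an exit if $h_i'(x)>0$ and an entry if $h_i'(x)<0$. We first show that, for a.e.\ $s$, all exits are of this kind. At an exit $u$, we have $h_i<s$ just to the left and $h_i>s$ just to the right. As $h_i(x)-x$ is decreasing, it follows that $h_i(u)=s$ and $|h_i(y)-h_i(u)|\le|y-u|$ for $y$ near $u$. If all Dini derivatives of a function are bounded by $K$ in absolute value on a set $A$, then the image of $A$ has outer measure at most $K$ times that of $A$ \cite[Chapter VII]{S37}. So the exits at which $h_i'$ does not exist or is zero occur only for a null set of levels.

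Next consider a point $\mathbf x$ at which \eqref{second} holds and $h_i'(x_i)>0$. Taking $\xi_i=1$, $\xi_j=-1$ and the other components zero gives $h_j'(x_j)<0$ for each $j\ne i$. Let $\theta_j\ge0$ for $j\ne i$ and $\Theta=\sum_{j\ne i}\theta_j$. Taking $\xi_j=-\theta_j$ and $\xi_i=\Theta+h_i'(x_i)\Theta$ gives
\begin{equation}\label{point}
\sum_{j\ne i}\theta_j^2\,|h_j'(x_j)|\ge\big(h_i'(x_i)+h_i'(x_i)^2\big)\,\Theta^2 .
\end{equation}

We use the change of variables formula \cite[3.1.8 and 3.2.3]{F69}: for Borel $\chi\ge0$,
\begin{equation}\label{area}
\int_{\{h_j'\ne0\}}\chi(x)f_j(x)\,\d x=\int\sum_{x:\ h_j(x)=s,\ h_j'(x)\ne0}\frac{\chi(x)f_j(x)}{|h_j'(x)|}\,\d s .
\end{equation}
Let $E$ be the event that $S<t$ and $h_i'(X_i)>0$ for some $i$. By \eqref{first} and \eqref{area}, the distribution of $S$ restricted to $E$ is absolutely continuous. We can therefore disintegrate
$$\p(\mathbf X\in\cdot\,,\,E)=\int_0^t\nu_s(\cdot)\,\d s$$
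with respect to $S$. For a.e.\ $s$, the measure $\nu_s$ is carried by vectors which consist of one exit and a completion of it by positive entries, and which satisfy \eqref{point}.

The measure $\p(X_j\in\cdot\,,E)$ is at most $f_j\id_{\{h_j'\ne0,\,h_j<t\}}\,\d x$, with equality on $\{h_j'>0\}$. Disintegrate both measures with respect to $h_j$ and use \eqref{area}. For a.e.\ $s$ we get
$$h_j'(u)\,\nu_s(x_j=u)=f_j(u),\qquad |h_j'(e)|\,\nu_s(x_j=e)\le f_j(e)$$
for every exit $u$ of $B_j$ and every entry $e$ of $B_j$ charged by $\nu_s$. In particular every exit is charged by $\nu_s$, so it has a completion.

Finally, integrate \eqref{point} against $\nu_s$, where $i$ is the index of the exit and $\theta_j=\theta(x_j)$. The left-hand side integrates to at most the right-hand side of \eqref{crossineq}. Since $\Theta\ge\gamma(x_i)$, the right-hand side integrates to at least $\sum_u(1+h'(u))\gamma(u)^2f(u)$. As $h'(u)>0$, this proves both assertions.
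\end{proof}

We call a level $s$ \emph{good} if the conclusion of Lemma \ref{cross} holds.

\begin{lemma}\label{thin}
Let $s$ be a good level.
\begin{enumerate}[(a)]
\item If $w_1,\ldots,w_n$ satisfy condition (i) of Theorem \ref{thA}, then $(W-2w_i)f_i(u)<1$ at every exit $u$ of $B_i$.
\item If none of the sets $B_i$ has an exit, then $\p(S<s)$ is $0$ or $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $W>0$ and that there is an exit. Let $U_j$ be the sum of $f_j$ over the exits of $B_j$. Compare each positive entry with the right endpoint of its component, recalling that $f_j(b_j)=0$ if $b_j<\infty$. This shows that the sum of $f_j$ over the positive entries of $B_j$ is at most $U_j+V(f_j)$.

Give the weight $w_j$ to all entries of $B_j$. Then $\gamma=W-w_i>0$ at the exits of $B_i$, and Lemma \ref{cross} gives
$$\sum_i(W-w_i)^2U_i<\sum_jw_j^2U_j+W.$$
Hence $\sum_i(W-2w_i)U_i<1$, and every term of this sum is nonnegative.

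(b) Otherwise $B_j=(d_j,b_j)$ for each $j$. Then $S>\sum_jd_j$ on $\{S<s\}$ and $S\le\sum_jd_j$ on $\{S\ge s\}$. Both events have positive probability, which is a contradiction.
\end{proof}

\begin{lemma}\label{attain}
Suppose that, for every $t$ and every good level $s<t$ with $\p(S<s)>0$, there is a split of $s$ such that
\begin{equation}\label{interval}
B_i(s)=(d_i,d_i+L)\cap I_i,\qquad i=1,\ldots,n.
\end{equation}
Then a minimal sum exists.
\end{lemma}

\begin{proof}
Fix $t$. At levels with $\p(S<s)=0$ use the split $(s/n,\ldots,s/n,0)$, for which \eqref{interval} also holds. At the other good levels $d_i=\inf B_i(s)$ is monotone in $s$, so the splits are measurable in $s$. Let $\ell_i^s$ be the corresponding functions in \eqref{clamp}, and put
$$D(\mathbf x)=\int_0^t\Big(\sum_i\ell_i^s(x_i)-\big(\textstyle\sum_ix_i\big)\wedge s\Big)\,\d s\ge0 .$$

The derivative of $\ell_i^s$ on $I_i$ is a.e.\ the indicator of $\{h_i<s\}$. So the derivative of $\int_0^t\ell_i^s\,\d s$ is $t-h_i=-\phi_i'$. Also $\int_0^t(x\wedge s)\,\d s=t^2/2-c(x)$ for $x\ge0$. It follows that $D(\mathbf x)$ differs from $c(\sum_ix_i)-\sum_i\phi_i(x_i)$ by a constant. By \eqref{dual}, $D(\mathbf X)$ is a.s.\ equal to a constant $K\ge0$.

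Let $m$ be the essential infimum of $S\wedge t$. The integrand in $D(\mathbf X)$ vanishes for $s<m$, where $L=0$. It also vanishes for a.e.\ $s>S$, where $X_i\in B_i(s)$ for all $i$. Elsewhere it is at most $nt$. Thus $K\le nt(S\wedge t-m)$ a.s., and so $K=0$.

By Fubini's theorem, $\E[S\wedge s]=\sum_i\E[\ell_i^s(X_i)]\ge\Psi(s)$ for a.e.\ $s<t$. By \eqref{clamp} and continuity, $\E[S\wedge s]=\Psi(s)$ on $[0,t]$. The joint distributions with the given marginals form a weakly compact set. Any limit point of the minimizers as $t\to\infty$ gives a minimal sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $s$ be a good level with $\p(S<s)>0$. Let $d_i$ be the first entry of $B_i$ and $L=s-\sum_jd_j$. On $\{S<s\}$ we have $X_j>d_j$ for all $j$, and hence $X_i<d_i+L$. As $f_i>0$ on $I_i$, this gives $L>0$ and $B_i\subset(d_i,d_i+L)$.

Give weight $0$ to the first entries and weight $1$ to all others. A completion of an exit $u<d_i+L$ cannot consist of first entries only, so $\gamma(u)\ge1$. By Lemma \ref{thin}(a) and condition (ii), all exits of $B_i$ lie in $[r_i,\infty)$. Each entry $e$ of weight $1$ is immediately preceded by an exit $u<d_i+L$, and $f_i(e)\le f_i(u)$ by condition (iii).

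Therefore the right-hand side of \eqref{crossineq} is at most the left-hand side. By the strictness in Lemma \ref{cross}, no $B_i$ has an exit below $d_i+L$. This is \eqref{interval}, and Lemma \ref{attain} applies.

If $r_i=b_i$ for all $i$, the supports are bounded by (ii), and there are no exits at good levels. For $t>\sum_ib_i$, Lemma \ref{thin}(b) shows that $S$ is constant. A constant sum is smallest in convex order, so it is the minimal sum.
\end{proof}

When a density rises from zero, $B_i$ could have further components near the origin, where the comparison between an entry and the preceding exit goes the wrong way. We shall compare such an entry with the following exit instead, and use the resulting gain to offset a loss in the right tails.

\begin{proof}[Proof of Theorem \ref{thB}]
Let $V$ and $M$ be the suprema of $V(g)$ and of the mean over $\mathcal G$. By uniform integrability, choose $0<\alpha\le\min\{1/4,1/(64MV)\}$ such that
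$$\E[Y\id_A]\le\frac1{16V}\quad\text{whenever $Y$ has a density in $\mathcal G$ and }\p(A)\le2\alpha .$$
Let $\delta=\min\{\alpha/2,\alpha^3/(32MV)\}$, take $\eta$ from (R2) for these $\lambda$ and $\delta$, and put
$$N_0=\max\Big\{2+\frac V\eta,\ \ 2+32MV,\ \ \frac{16V}{\alpha^2}\Big(x_0\vee\frac{2M}\alpha\Big)\Big\}.$$
Write $N=\sum_i\sigma_i\ge N_0$. Let $l_i$ and $r_i$ be the points given by (R2) for $Y_i$, multiplied by $\sigma_i$. Since $\sigma_i\le1$, we have $f_i\ge\eta$ on $(l_i,r_i)$, and $e^{-\lambda x}f_i(x)$ is increasing on $(0,l_i]$. Also $\sup f_i\le V(f_i)\le V/\sigma_i$.

Fix a good level $s$ with $P:=\p(S<s)>0$. By Lemma \ref{thin}(a) with $w_i=\sigma_i/V$, every exit satisfies $f(u)<V/(N-2)\le\eta$. So $B_i$ has no exit in $(l_i,r_i)$.

The components of $B_i$ contained in $(0,l_i]$ will be called \emph{early}. Let $\Lambda_i\le\delta$ be their total mass under $F_i$. The first component which is not early, if there is one, is the \emph{main} component, and its entry is denoted by $d_i$. It extends at least to $r_i$. Any further components are \emph{late}. Give weight $0$ to the main entries and weight $1$ to all others.

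Two comparisons will be used. If $(e,u)$ is an early component, then the monotonicity of $e^{-\lambda x}f_i(x)$ gives
\begin{equation}\label{early}
f_i(e)\id_{\{e>0\}}-f_i(u)\le-\lambda\int_e^uf_i .
\end{equation}
If $e$ is a late entry and $u$ is the exit preceding it, then $u\ge r_i$, so
\begin{equation}\label{late}
f_i(e)\le f_i(u).
\end{equation}

\emph{Step 1: $P\ge\alpha$.} Suppose that $P<\alpha$. If $B_j$ has a main component, then $\p(X_j>d_j)\le P+\delta\le2\alpha$. Put $q=d_j/\sigma_j$. Since $\p(Y_j\le q)\ge1/2$ and $Y_j$ has a density bounded by $V$,
$$q-\E[Y_j]=\E[(q-Y_j)_+]-\E[(Y_j-q)_+]\ge\frac1{8V}-\frac1{16V}.$$
Thus $d_j\ge\mu_j+\sigma_j/(16V)$. If an exit of $B_i$ had a completion by main entries only, we would get
$$s>\sum_{j\ne i}d_j\ge\mu-M+\frac{N-1}{16V}\ge\mu+\frac N{32V}.$$
But Markov's inequality gives $s\le\mu/(1-\alpha)\le\mu+2\alpha MN\le\mu+N/(32V)$. Hence $\gamma\ge1$ at every exit.

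By \eqref{early} and \eqref{late}, the right-hand side of \eqref{crossineq} is then at most its left-hand side. So there are no exits, and this contradicts Lemma \ref{thin}(b).

\emph{Step 2: the main entries are far below the level.} As $P\ge\alpha>\delta$, every $B_j$ has a main component, and
$$\p(X_j>d_j,\,S<s)=P-\Lambda_j\ge\alpha/2 .$$
Markov's inequality gives $d_j\le2M\sigma_j/\alpha$. Using $f_j\le V/\sigma_j$ for the positive part and $\Lambda_j\le\delta$ for the negative part,
$$\E[(X_j-d_j)\id_{\{S<s\}}]\ge\frac{\sigma_j\alpha^2}{8V}-\delta d_j\ge\frac{\sigma_j\alpha^2}{16V}.$$
Put $L=s-\sum_jd_j$. Summing over $j$ gives $LP\ge N\alpha^2/(16V)$. By the choice of $N_0$,
\begin{equation}\label{long}
L\ge x_0\qquad\text{and}\qquad L\ge\max_jd_j .
\end{equation}

\emph{Step 3: comparison of the two tails.} Let $R_j=\p(X_j>d_j+L,\,S<s)$, and note that $\Lambda_j=\p(X_j<d_j,\,S<s)$. Consider an outcome with $S<s$. Suppose it has $k$ indices with $X_j>d_j+L$ and $m$ indices with $X_j<d_j$. By \eqref{long},
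$$L>\sum_j(X_j-d_j)\ge(k-m)L,$$
so $k\le m$. Taking expectations,
\begin{equation}\label{mass}
\sum_jR_j\le\sum_j\Lambda_j .
\end{equation}

\emph{Step 4: the crossing inequality.} Call an exit $u$ of $B_j$ \emph{ordinary} if $u\ne d_j+L$. An ordinary exit has no completion by main entries only, so $\gamma(u)\ge1$. We claim that, for each $B_j$,
\begin{equation}\label{count}
\sum_{e>0}\theta(e)^2f_j(e)-\sum_{u\text{ ordinary}}f_j(u)\le\lambda(R_j-\Lambda_j).
\end{equation}

By \eqref{early}, the early components contribute at most $-\lambda\Lambda_j$. If $d_j+L$ is not an exit, pair every late entry with the preceding exit, and \eqref{count} follows from \eqref{late}.

If $d_j+L$ is an exit, use that pairing only for the late entries below $d_j+L$. The components beyond $d_j+L$ lie in $[x_0,\infty)$. If there are any, condition (ii) forces $b_j=\infty$, so each of them ends at an exit. For such a component $(e,u)$, condition (ii) also gives $f_j(e)-f_j(u)\le\lambda\int_e^uf_j$. Together they contribute at most $\lambda R_j$. No exit has been used twice, so \eqref{count} holds.

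By \eqref{count} and \eqref{mass}, the right-hand side of \eqref{crossineq} is at most its left-hand side. By strictness there are no ordinary exits. In particular there are no early components, so all $\Lambda_j$ vanish, and by \eqref{mass} so do all $R_j$. This proves \eqref{interval}, and Lemma \ref{attain} gives a minimal sum.

If $b_j\le x_0$ for all $j$, then $d_j+L\ge b_j$ by \eqref{long}, so there are no exits at all. As in the proof of Theorem \ref{thA}, the minimal sum is constant.
\end{proof}

\begin{remark}
The equality case of \eqref{clamp} describes the optimal dependence. Take a split attaining $\Psi(s)$ and a vector whose sum is a minimal sum. On $\{S<s\}$, every $X_i$ lies a.s.\ in $[d_i,d_i+L]$. On $\{S>s\}$, one $X_i$ is at least $d_i+L$, and $X_j\le d_j$ for all other $j$. Thus a large total is caused by one large risk, with all other risks small.
\end{remark}

\subsection{Examples}

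\begin{example}
If all the densities are decreasing, Theorem \ref{thA} applies with $w_i=r_i=0$. The existence of a smallest sum in this case is due to \cite{WW11,JHW16}.
\end{example}

\begin{example}
Suppose all the marginals have the density $f$. Taking $w_i=1/V(f)$ shows that it suffices to have $(n-2)f\ge V(f)$ on some interval $(0,r)$, with $f$ decreasing afterwards. For a unimodal density, it suffices that $(n-2)f(0+)\ge\sup f$.

For a heterogeneous case with $n=3$, let $F_1$ and $F_2$ be exponential with mean $1$, and take $w=(1,1,0)$. Then $f_3$ may be any density which is at least $1/2$ on an interval $(0,r)$ and decreasing afterwards. Its shape on $(0,r)$ is arbitrary.
\end{example}

\begin{example}\label{exreg}
Let $g$ be continuous and positive on $(0,b)$, with finite mean and $V(g)<\infty$. Suppose that
\begin{enumerate}[(1)]
\item near $0$, either $g$ is bounded away from zero, or $g$ is continuously differentiable and $g'(x)/g(x)\to\infty$ as $x\to0$;
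\item near $b$, either $g$ is decreasing or it is bounded away from zero.
\end{enumerate}
Any finite set of such densities is regular: in (R2), take $l$ close to $0$ and $r$ close to $b$, with $l=0$ or $r=b$ at an end where $g$ is bounded away from zero.

This includes lognormal and inverse Gaussian densities and gamma densities of shape at least $1$. It includes Pareto, Fr\'echet and bounded Burr and log-logistic densities with finite means, and finite mixtures of all these. For each of them $g'/g$ is bounded at infinity. So condition (ii) of Theorem \ref{thB} holds, for suitable $\lambda$ and $x_0$, when the scales $\sigma_i$ lie in a fixed interval $[\sigma,1]$. For the power tails, $xg'(x)/g(x)$ is bounded at infinity, and it holds for all scales in $(0,1]$.
\end{example}

\begin{example}
Some assumption on the marginals is needed. Let $n=3$ and let the marginals be Bernoulli with parameter $1/2$. Every split of $3/2$ satisfies $\sum_i\min\{L,(1-d_i)_+\}\ge2L$, and so $\Psi(3/2)=3/2$. However, $S$ is integer-valued with mean $3/2$, so $\E[S\wedge(3/2)]\le5/4$. Both quantities are continuous under $L^1$ perturbations of the marginals. Hence no minimal sum exists for densities close enough to this distribution.
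\end{example}

\subsection{Joint mixability and local minimizers}

In this subsection all the densities are decreasing. The crossing inequality then gives one more piece of information.

\begin{lemma}\label{onetop}
Let $s$ be a good level at which \eqref{interval} holds with $L>0$, and let $A\subset\{S\ge s\}$ be an event. Put $m=\p(A)$ and $m_j=\p(A,\,X_j>d_j+L)$. Suppose there are numbers $\Delta_j\in[0,d_j]$ such that
$$m-m_j\ge\Delta_jf_j(d_j)\quad\text{and}\quad m_j\le f_j(d_j+L)\sum_{k\ne j}\Delta_k\qquad\text{for all }j.$$
Then $m=0$.
\end{lemma}

\begin{proof}
Suppose $m>0$. On $A$ no $X_j$ lies in $(d_j,d_j+L)$, and $S>\sum_jd_j$. So $\sum_jm_j\ge m$. If $m_j>0$, then $d_j+L$ is an exit and $\sum_{k\ne j}\Delta_k>0$. Put $\Delta=\sum_k\Delta_k$. Lemma \ref{cross} with $\theta(d_j)=\Delta_j$ gives
$$\sum_jm_j(\Delta-\Delta_j)\le\sum_j(\Delta-\Delta_j)^2f_j(d_j+L)<\sum_j\Delta_j^2f_j(d_j)\le\sum_j\Delta_j(m-m_j).$$
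Thus $\sum_jm_j<m$, a contradiction.
\end{proof}

The first consequence is a proof, without discretization or induction, of the main theorem of \cite{WW16}. Such a proof was asked for in \cite{W15}.

\begin{corollary}[\cite{WW11,WW16}]
Distributions with decreasing densities and finite means are jointly mixable if and only if $\max_ib_i\le\mu$.
\end{corollary}

\begin{proof}
Necessity follows from $X_i\le S$. For sufficiency, take the minimizer for some $t>\sum_ib_i$, and suppose $S$ is not constant. Then there is a good level $s>\mu$ with $0<\p(S<s)<1$. By the proof of Theorem \ref{thA}, \eqref{interval} holds there. Since $b_j<s$, we have $b_j-(d_j+L)<\sum_{k\ne j}d_k$. The densities are decreasing, so Lemma \ref{onetop} applies with $A=\{S\ge s\}$ and $\Delta_j=d_j$. It gives $\p(S\ge s)=0$, a contradiction.
\end{proof}

The second consequence concerns local search. We call $\mathbf X$ a \emph{local minimizer} of the variance if there is $\epsilon>0$ such that $\var(\sum_iX_i')\ge\var(\sum_iX_i)$ whenever $\mathbf X'$ has the same marginals and $\max_i|X_i'-X_i|\le\epsilon$ a.s. Here $\mathbf X'$ may be defined on an extension of the probability space.

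\begin{theorem}\label{local}
If the marginals have decreasing densities and finite variances, then the sum of every local minimizer of the variance is a minimal sum.
\end{theorem}

\begin{proof}
We first recover \eqref{first} and \eqref{second}. Let $J\subset I_i$ be an interval of length at most $\epsilon$. Rearranging $X_i$ on the event $\{X_i\in J\}$ is an admissible change. So $X_i$ and $S-X_i$ are counter-monotonic on this event. Using overlapping intervals and the continuity of $F_i$, we get $S=h_i(X_i)$ a.s., where $h_i(x)-x$ is nonnegative, decreasing and right-continuous.

Next, take a box with sides at most $\epsilon$. The restriction of the law of $\mathbf X$ to the box minimizes the integral of $(\sum_ix_i)^2/2$ among all measures with the same marginals. Duality on the box gives potentials as before. Their derivatives $\tilde h_j$ satisfy $\tilde h_j(X_j)=S$ and \eqref{second} a.s.\ on the box. At a.e.\ point of the set where $\tilde h_j=h_j$, the derivatives of these two functions also agree. Countably many boxes cover the space, so \eqref{second} holds a.s.\ for the $h_j$.

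The proof of Lemma \ref{cross} and the derivation of \eqref{interval} in Theorem \ref{thA} use only \eqref{first} and \eqref{second}. We apply them to $h_j\wedge t$ for every integer $t$. Thus \eqref{interval} holds for a.e.\ $s$ with $\p(S<s)>0$. The resulting functions $d_j(s)$ are decreasing, and the functions $u_j(s)=s-\sum_{k\ne j}d_k(s)$ are increasing.

Fix such a good level $s$. For $s'>s$, let $\Delta_j=d_j(s'-)-d_j(s'+)$, with limits taken along these levels. Then $u_j(s'+)-u_j(s'-)=\sum_{k\ne j}\Delta_k$. Outside one null event, $S=s'$ implies
\begin{equation}\label{twoint}
X_j\in[d_j(s'+),d_j(s'-)]\cup[u_j(s'-),u_j(s'+)]\qquad\text{for all }j.
\end{equation}
Conversely, $S=s'$ a.s.\ on the event that $X_j$ lies in the interior of the first interval. The first interval lies below $d_j(s)$ and the second above $u_j(s)$. As the densities are decreasing, Lemma \ref{onetop} applies with $A=\{S=s'\}$. So $\p(S=s')=0$, and therefore all $\Delta_j$ are zero.

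Now \eqref{twoint} says that, on $\{S=s'\}$, each $X_j$ equals $d_j(s')$ or $u_j(s')$. Since the sum is $s'$, exactly one index takes the upper value. Hence \eqref{clamp} is a.s.\ an equality on $\{S>s\}$. It is also an equality on $\{S<s\}$ by \eqref{interval}. It follows that $\E[S\wedge s]=\Psi(s)$ for a.e.\ $s$ with $\p(S<s)>0$. If $\p(S<s)=0$, then $\E[S\wedge s]=s\ge\Psi(s)$. Continuity completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{local} does not prove that the rearrangement algorithm converges, since its fixed points need not be local minimizers. For example, if $U$ is uniform on $[0,1]$, then $(U,1-U,U)$ is a fixed point with a nonconstant sum. The theorem shows that every suboptimal fixed point can be improved by an arbitrarily small displacement.
\end{remark}

\section{Applications in Risk Aggregation}

\subsection{Bounds on convex functions and convex risk measures}

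For $p\in(0,1)$, write $\VaR_p(S)=\inf\{x:\p(S\le x)\ge p\}$ and
$$\ES_p(S)=\frac1{1-p}\int_p^1\VaR_u(S)\,\d u .$$
The following corollary answers \textbf{(c1)}.

\begin{corollary}\label{convex}
Suppose that $\mu<\infty$ and that the assumptions of Theorem \ref{thA} or Theorem \ref{thB} hold. Then $\mathfrak S_n$ has a smallest element $S^*$ in convex order, and $\p(S^*>s)$ is the right derivative of $\Psi$ at $s\ge0$. Moreover,
\begin{align*}
\min_{S\in\mathfrak S_n}\E[(S-s)_+]&=\mu-\Psi(s),\qquad s\ge0,\\
\min_{S\in\mathfrak S_n}\var(S)&=2\int_0^\infty\big(s\wedge\mu-\Psi(s)\big)\,\d s,\\
\min_{S\in\mathfrak S_n}\ES_p(S)&=\min_{s\ge0}\Big\{s+\frac{\mu-\Psi(s)}{1-p}\Big\}.
\end{align*}
\end{corollary}

\begin{proof}
A minimal sum satisfies $\int_0^s\p(S^*>x)\,\d x=\Psi(s)$ and minimizes $\E[(S-s)_+]$ for every $s$. The last two formulas follow from the identities
$$\var(S)=2\int_0^\infty\big(\E[(S-s)_+]-(\mu-s)_+\big)\,\d s,\qquad \ES_p(S)=\min_{s\ge0}\Big\{s+\frac{\E[(S-s)_+]}{1-p}\Big\},$$
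which hold for every $S\in\mathfrak S_n$.
\end{proof}

The same $S^*$ minimizes every expected convex function and every risk measure which respects convex order.

\subsection{Bounds on Value-at-Risk}

For the worst case it is convenient to use the right quantile
$$\VaR_p^*(S)=\sup\{x:\p(S\ge x)\ge1-p\}.$$
The next result answers \textbf{(c2)}. It needs neither finite means nor condition (ii) of Theorem \ref{thB}, and the scales may be of very different sizes.

\begin{theorem}\label{var}
Fix $p\in(0,1)$. Let $\mathcal G$ be a finite set of densities, each continuous and positive on $(0,\infty)$, eventually decreasing, and with $V(g)<\infty$. There is a number $N_0$ with the following property. Let $F_i$ be the distribution of $\sigma_iY_i$, where $Y_i$ has a density in $\mathcal G$, $0<\sigma_i\le1$ and $\sum_i\sigma_i\ge N_0$.
\begin{enumerate}[(a)]
\item The value $\max_{S\in\mathfrak S_n}\VaR^*_p(S)$ is the largest $s$ such that
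\begin{equation}\label{EP}
\sum_{i=1}^n\int_{d_i}^{d_i+L}(1-F_i(x))\,\d x\ge(1-p)L
\end{equation}
for all splits of $s$ with $d_i\ge F_i^{-1}(p)$, $i=1,\ldots,n$.
\item If every density in $\mathcal G$ satisfies condition (1) of Example \ref{exreg}, then
$$\min_{S\in\mathfrak S_n}\VaR_p(S)=\sum_{i=1}^n\frac1p\int_0^pF_i^{-1}(u)\,\d u .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Put $q_i=F_i^{-1}(p)$ and $q=\sum_iq_i$.

(a) Let $G_i$ be the distribution of $X_i-q_i$ given $X_i>q_i$. It is the rescaling by $\sigma_i$ of one of finitely many distributions. For some constants $V,\eta>0$, each of these has a density with variation at most $V$, which is at least $\eta$ on an initial interval and decreasing afterwards. For $N_0\ge2+V/\eta$, Theorem \ref{thA} applies to $G_1,\ldots,G_n$ with $w_i=\sigma_i/V$.

Let $s\ge q$. We claim that some $S\in\mathfrak S_n$ has $\p(S\ge s)\ge1-p$ if and only if some sum with marginals $G_i$ is a.s.\ at least $s-q$. Given such a sum, use its dependence structure on an event of probability $1-p$ which carries all the upper tails. Conversely, on any event of probability $1-p$, the conditional distribution of $X_i-q_i$ is stochastically smaller than $G_i$. Taking an event inside $\{S\ge s\}$ and increasing the variables there gives the required sum.

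Since the $G_i$ have a minimal sum, the second condition holds if and only if their function \eqref{psi} equals $s-q$ at the point $s-q$. As $1-G_i(x)=(1-F_i(q_i+x))/(1-p)$, this is \eqref{EP}.

(b) Every $S\in\mathfrak S_n$ satisfies
$$\VaR_p(S)\ge\frac1p\int_0^p\VaR_u(S)\,\d u\ge\sum_{i=1}^n\frac1p\int_0^pF_i^{-1}(u)\,\d u ,$$
because lower tail averages are superadditive. By Example \ref{exreg}, the densities in $\mathcal G$, conditioned below their $p$-quantiles, form a regular family with bounded supports. By Theorem \ref{thB}, for $N_0$ large enough the distributions of $X_i$ given $X_i\le q_i$ are jointly mixable. Using a joint mix on an event of probability $p$ gives equality.
\end{proof}

\begin{remark}
The proof of (a) applies for any $n$ once $G_1,\ldots,G_n$ satisfy the conditions of Theorem \ref{thA}. The dual bound of \cite{EP06} is then sharp, even if the densities are not monotone beyond their $p$-quantiles.
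\end{remark}

\section{Conclusion}

The bound \eqref{psi} is attained, at all levels at once, for heterogeneous marginals with non-monotone densities. This holds for every $n$ under the explicit condition of Theorem \ref{thA}, and for diversified portfolios of regular loss distributions by Theorem \ref{thB}. The minimal variance, the minimal ES and the extreme values of VaR then follow from finite-dimensional formulas. For decreasing densities, the same argument gives the joint mixability theorem and excludes spurious local minimizers.

Several cases remain open. The constant $N_0$ in our proof of Theorem \ref{thB} is large, and we have not tried to optimize it. For densities which vanish at the origin, we do not cover small portfolios, portfolios dominated by a few risks, or unbounded right tails lighter than exponential. Lemma \ref{cross} holds in all these cases, and other choices of the weights may give further results.

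\begin{thebibliography}{99}

\bibitem{BJW14} Bernard, C., Jiang, X. and Wang, R. (2014). Risk aggregation with dependence uncertainty. \emph{Insurance Math. Econom.} 54, 93--108.

\bibitem{BLLW} Blanchet, J., Lam, H., Liu, Y. and Wang, R. Convolution bounds on quantile aggregation. arXiv:2007.09320.

\bibitem{CK26} Chaudhary, P. and Khandelwal, K. (2026). Sums of two dependent uniform random variables: a characterization by joint tail bounds. arXiv:2610.24197.

\bibitem{EP06} Embrechts, P. and Puccetti, G. (2006). Bounds for functions of dependent risks. \emph{Finance Stoch.} 10, 341--352.

\bibitem{EPR13} Embrechts, P., Puccetti, G. and R\"uschendorf, L. (2013). Model uncertainty and VaR aggregation. \emph{J. Bank. Finance} 37, 2750--2764.

\bibitem{EWW15} Embrechts, P., Wang, B. and Wang, R. (2015). Aggregation-robustness and model uncertainty of regulatory risk measures. \emph{Finance Stoch.} 19, 763--790.

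\bibitem{F69} Federer, H. (1969). \emph{Geometric Measure Theory}. Springer.

\bibitem{GS98} Gangbo, W. and \'Swi\c{e}ch, A. (1998). Optimal maps for the multidimensional Monge--Kantorovich problem. \emph{Comm. Pure Appl. Math.} 51, 23--45.

\bibitem{JHW16} Jakobsons, E., Han, X. and Wang, R. (2016). General convex order on risk aggregation. \emph{Scand. Actuar. J.} 2016, 713--740.

\bibitem{K84} Kellerer, H. G. (1984). Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete} 67, 399--432.

\bibitem{LL26} Liu, P. and Liu, Y. (2026). Portfolio diversification and concentration under dependence uncertainty: a majorization approach. arXiv:2609.04496.

\bibitem{M81} Makarov, G. D. (1981). Estimates for the distribution function of the sum of two random variables with given marginal distributions. \emph{Theory Probab. Appl.} 26, 803--806.

\bibitem{MWW19} Mao, T., Wang, B. and Wang, R. (2019). Sums of standard uniform random variables. \emph{J. Appl. Probab.} 56, 918--936.

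\bibitem{P12} Pass, B. (2012). On the local structure of optimal measures in the multi-marginal optimal transportation problem. \emph{Calc. Var. Partial Differential Equations} 43, 529--536.

\bibitem{PR13} Puccetti, G. and R\"uschendorf, L. (2013). Sharp bounds for sums of dependent risks. \emph{J. Appl. Probab.} 50, 42--53.

\bibitem{PWW12} Puccetti, G., Wang, B. and Wang, R. (2012). Advances in complete mixability. \emph{J. Appl. Probab.} 49, 430--440.

\bibitem{PWW13} Puccetti, G., Wang, B. and Wang, R. (2013). Complete mixability and asymptotic equivalence of worst-possible VaR and ES estimates. \emph{Insurance Math. Econom.} 53, 821--828.

\bibitem{R82} R\"uschendorf, L. (1982). Random variables with maximum sums. \emph{Adv. Appl. Probab.} 14, 623--632.

\bibitem{S37} Saks, S. (1937). \emph{Theory of the Integral}, 2nd ed. Monografie Matematyczne.

\bibitem{WW11} Wang, B. and Wang, R. (2011). The complete mixability and convex minimization problems with monotone marginal densities. \emph{J. Multivariate Anal.} 102, 1344--1360.

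\bibitem{WW15} Wang, B. and Wang, R. (2015). Extreme negative dependence and risk aggregation. \emph{J. Multivariate Anal.} 136, 12--25. arXiv:1407.6848.

\bibitem{WW16} Wang, B. and Wang, R. (2016). Joint mixability. \emph{Math. Oper. Res.} 41, 808--826.

\bibitem{W15} Wang, R. (2015). Current open questions in complete mixability. \emph{Probab. Surv.} 12, 13--32.

\bibitem{WPY13} Wang, R., Peng, L. and Yang, J. (2013). Bounds for the sum of dependent risks and worst Value-at-Risk with monotone marginal densities. \emph{Finance Stoch.} 17, 395--417.

\end{thebibliography}

\end{document}
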